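# A short proof of the Merker–Postle theorem on bounded diameter arboricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merker and Postle proved that the union of a forest and a star forest can be partitioned into two forests whose components have diameter at most 18. We give a self-contained half-page proof, with 16 in place of 18. In a separate supplement we iterate the same idea to prove their conjecture that graphs of arboricity $k$ can be partitioned into $k+1$ forests of bounded diameter.

## 1. Introduction

Graphs are simple unless we say "multigraph". Call a forest **$d$-shallow** if each of its components has diameter at most $d$. Let $\Upsilon_d(G)$ be the least number of $d$-shallow forests that partition $E(G)$. The *bounded diameter arboricity* $\Upsilon_{bd}(\mathcal G)$ of a class $\mathcal G$ is the least $k$ such that, for some $d$, every $G\in\mathcal G$ has $\Upsilon_d(G)\le k$. Let $\mathcal A_k$ be the class of finite graphs of arboricity at most $k$.

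**Previous results.** The main theorem of Merker and Postle [1, Theorem 1.5] states that $\Upsilon_{18}(G)\le 2$ whenever $G$ is the union of a forest and a star forest. They deduced that $\Upsilon_{bd}(\mathcal A_2)=3$, that $\Upsilon_{bd}(\mathcal A_3)=4$, and that $\Upsilon_{bd}(\mathcal A_k)\le\lceil 4k/3\rceil$. I know of no other proof of their theorem and no improvement of its constant. Related later work treats low-diameter decompositions into $(1+\varepsilon)k$ forests [2], tree packings whose diameter bounds depend on the number of vertices [3, 4], and decompositions in which one forest has small components [5].

**What is new.** Our main contribution is a short proof of the following slightly stronger theorem.

> **Theorem 1.** If a graph $G$, finite or infinite, is the union of a forest and a star forest, then $\Upsilon_{16}(G)\le 2$.

The whole proof is in Section 2, and it uses no outside result.

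We keep two ideas from [1]: orienting the edges so that each vertex is responsible for at most one edge of each colour, and colouring an auxiliary graph on the stars. Merker and Postle give that graph two colours, so their colouring need not be proper. They extend it recursively to a "tame" vertex colouring with "rebellious" leaves, and then convert this into an edge colouring. The analysis takes four lemmas, with case distinctions for the possible paths between centres.

We instead colour the auxiliary graph properly with three *ordered* labels. An arc is red if the label goes up and blue if it goes down, as in the easy direction of the Gallai–Roy theorem. A monochromatic walk can then change label at most twice. Ties are broken by parity of depth, as in the folklore splitting of a forest into two star forests. This removes the recursive colouring of the leaves and the case analysis, and a single count excludes both cycles and long paths.

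Section 3 is a supplement and plays no part in the proof of Theorem 1. It repeats the labelling step to prove Conjectures 1.2, 4.1, 4.3 and 4.5 of [1], which to my knowledge were open.

## 2. The short proof

**Observation.** Suppose that the edges of a multigraph are oriented and coloured so that no vertex has two outgoing arcs of the same colour, and every monochromatic directed walk has at most $L$ arcs. Then each colour class is a $2L$-shallow forest.

Indeed, the outdegree condition forces a monochromatic cycle to be directed, which would give arbitrarily long walks. It also forces a monochromatic path to consist of at most two directed paths.

**Proof of Theorem 1.** Write $G=T\cup S$, with $T$ a forest and $S$ a star forest. We may assume that $T$ and $S$ are edge-disjoint and spanning, counting an isolated vertex as a star. Orient each tree of $T$ towards a root and each star of $S$ towards a centre. Every vertex has at most one outgoing $T$-arc and at most one outgoing $S$-arc, and centres have no outgoing $S$-arc.

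*Labels.* Since $G$ is simple, a $T$-arc leaving a centre ends in a different star. These arcs therefore define a loopless digraph on the stars, with outdegrees at most 1. Each of its components has at most one cycle, so it has a proper colouring with labels $1,2,3$. Let $h(v)$ be the label of the star containing $v$, and call an arc $u\to v$ of $G$ *level* if $h(u)=h(v)$. All $S$-arcs are level, and

$$\text{no arc leaving a centre is level.}\tag{$*$}$$

*Colours.* Colour each $T$-arc $u\to v$

- red if $h(u)<h(v)$;
- blue if $h(u)>h(v)$;
- red or blue according as the depth of $u$ in $T$ is even or odd, if $h(u)=h(v)$.

Give each $S$-arc the colour opposite to that of the $T$-arc with the same tail, or either colour if there is no such $T$-arc. Thus no vertex has two outgoing arcs of the same colour.

*Walks.* Consider a monochromatic directed walk. The label $h$ is monotone along it, so at most two of its arcs are not level.

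Suppose that $u\to v\to w$ are consecutive level arcs of the walk. By $(*)$, $v$ is not a centre, so $u\to v$ is a $T$-arc. Consecutive level $T$-arcs have different colours, so $v\to w$ is an $S$-arc. Hence $w$ is a centre, and by $(*)$ the next arc, if there is one, is not level.

So the walk never has three consecutive level arcs, and its length is at most $2+1+2+1+2=8$. The Observation completes the proof. ∎

The results on arboricity follow by the same short deduction as in [1], which we include for completeness.

**Corollary 2.** For $k\in\{2,3\}$, every $G\in\mathcal A_k$ has $\Upsilon_{16}(G)\le k+1$, and $\Upsilon_{bd}(\mathcal A_k)=k+1$.

*Proof.* Partition $G$ into $k$ forests, and split one of them into two star forests by parity of depth. Pair each of the other $k-1\le2$ forests with its own star forest, and apply Theorem 1 to each pair. This gives $k+1$ forests in all, each 16-shallow.

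The lower bound holds for every $k\ge1$. Take a chain of $n$ copies of $K_{2k}$ in which consecutive copies share one vertex and other pairs are disjoint. This graph is the edge-disjoint union of $k$ spanning trees. By counting edges, every partition of it into $k$ forests consists of spanning trees, and these have diameter at least $n$. ∎

## 3. Supplement: iterating the argument

In this section everything is finite and parallel edges are allowed. We prove Conjecture 4.3 of [1].

> **Theorem 3.** For every $d$ there is an $f(d)$ such that the union of a forest and a $d$-shallow forest can be partitioned into two $f(d)$-shallow forests.

The plan is to label the shallow trees as in Section 2, remove one vertex from each, and repeat. The resulting $f$ grows very quickly, and we do not try to optimise it.

There is one new difficulty: the $T$-arc leaving the root of a shallow tree may end in that same tree. We deal with this by exchanging edges.

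### 3.1 An exchange lemma

We use the graphic case of Greene's exchange theorem [6]:

*If $B$ and $T$ are spanning trees of a multigraph and $X\subseteq E(B)$, then there is $Y\subseteq E(T)$ such that $B-X+Y$ and $T-Y+X$ are both spanning trees.*

A forest is *rooted at* $W$ if each component contains exactly one vertex of $W$.

**Lemma 4.** Let $B$ be a tree and $F$ a forest, edge-disjoint and with the same vertex set $U$. Let $F$ be rooted at $W\subseteq U$, and let $r\in U$. Then there are a path $P$ in $B$ from $r$ to a vertex $w$, with $V(P)\cap W=\{w\}$, and a set $Y\subseteq E(F)$ such that

- $B-E(P)+Y$ is a tree on $U$, and
- $F-Y$ is rooted at $W\cup V(P)$.

*Proof.* Let $g(x)\in W$ be the root of the component of $F$ containing $x$. Given a path $P$ in $B$ starting at $r$, let $\pi(x)$ be the vertex of $P$ nearest to $x$ in $B$, and define $\varphi:V(P)\to V(P)$ by $\varphi(x)=\pi(g(x))$. Call $P$ *good* if every orbit $x,\varphi(x),\varphi^2(x),\dots$ contains the last vertex of $P$. The one-vertex path is good. Choose a longest good path $P$, and let $w$ be its last vertex.

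The orbit of $\varphi(w)$ contains $w$, so $w$ lies on a cycle of $\varphi$. Let $x$ be its predecessor on this cycle, possibly $x=w$. Then every orbit contains $x$, and $\pi(g(x))=w$.

Suppose that $w\notin W$. Then $g(x)\ne w$, and we can extend $P$ by the neighbour $w'$ of $w$ in the direction of $g(x)$. On the old vertices, the only change in $\varphi$ is that some of them, including $x$, are now sent to $w'$. So every orbit now contains $w'$, contradicting maximality. Hence $w\in W$. Every vertex of $V(P)\cap W$ is fixed by $\varphi$, and therefore equals $w$.

Let $A$ be a set of new edges, one joining $a$ to $\pi(a)$ for each $a\in W\setminus\{w\}$. In $F+A$, every vertex $y$ is connected to $\pi(g(y))$, and hence to $w$. Since $F+A$ has $|U|-1$ edges, it is a tree.

Greene's theorem gives $Y\subseteq E(F)\cup A$ such that $B-E(P)+Y$ and $F+A-Y+E(P)$ are trees on $U$. The ends of each edge of $A$ are already connected in $B-E(P)$, so $Y\cap A=\emptyset$. The second tree thus contains the subtree $P+A$, whose vertex set is $W\cup V(P)$. Deleting the edges of this subtree leaves $F-Y$, which is therefore rooted at $W\cup V(P)$. ∎

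### 3.2 One round

A *state* is a multigraph with a special vertex $z$, partitioned into spanning trees $T$ and $B$, in which the $T$-edges at $z$ are precoloured red or blue. Its *bushes* are the components of $B-z$. The *root* of a bush is its unique vertex adjacent to $z$ in $B$.

An *$L$-solution* of a state is an orientation, together with an extension of the precolouring to all edges, such that:

- no arc leaves $z$;
- every other vertex has exactly one outgoing arc of each colour;
- every monochromatic directed walk has at most $L$ arcs.

A *round* transforms a state as follows. First orient $T$ towards $z$.

1. For each bush, with vertex set $U$ and root $r$, let $W$ be the set of vertices of $U$ whose outgoing $T$-arc leaves $U$. Then $T[U]$ is rooted at $W$. Apply Lemma 4 to $B[U]$, $T[U]$ and $r$, obtaining $P$, $w$ and $Y$. Call the $T$-arc leaving $w$ the *exit* of the bush. Choose a *pivot* $v\in V(P)$, by a rule given in Section 3.3.

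2. Each bush has one exit. So, as in Section 2, we can label the bushes $1,2,3$ so that no exit joins two bushes with the same label. Colour each $T$-arc between bushes red if the label increases and blue if it decreases. Every exit is now coloured, since those ending at $z$ were precoloured.

3. For each bush, orient two *routes* away from $v$. The first follows $P$ to $w$ and takes the exit. The second follows $P$ to $r$ and takes the $B$-edge $rz$. Give the first route the colour of the exit, and the second route the other colour. Call all arcs coloured so far *fixed*, including the precoloured ones. Since $V(P)\cap W=\{w\}$, exactly two fixed arcs leave $v$.

4. Delete the two fixed arcs leaving each pivot, move the head of every other fixed arc to $z$, and identify all pivots with $z$. Let $B'$ consist of the edges of the trees $B[U]-E(P)+Y$, and let $T'$ consist of all other remaining edges. Fixed arcs keep their colours. Precolour any other $T'$-edges at $z$ red.

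The result is again a state. Indeed, $B'$ consists of disjoint trees glued together at $z$, so it is a spanning tree. To check $T'$, reorient each $T[U]-Y$ towards its roots $W\cup V(P)$. Every vertex other than $z$ then has exactly one outgoing $T'$-arc:

- a route arc, if it lies on $P$;
- its old $T$-arc, if it lies in $W\setminus\{w\}$;
- an arc of $T[U]-Y$ otherwise.

No arc leaves $z$, and $T'-z$ is a subgraph of the tree $T$. So following the arcs always leads to $z$, and $T'$ is a spanning tree.

**Lemma 5.** Suppose that every path in a bush of the current state has at most $m$ vertices. If the next state has an $L$-solution, then the current state has a $3(L+m)$-solution.

*Proof.* Keep the fixed arcs, and give every other edge its direction and colour from the $L$-solution. That solution respects the precolouring and directs all edges at $z$ towards $z$. So each pivot has just its two route arcs as outgoing arcs, and every other vertex has the same outgoing arcs, with the same colours, as in the $L$-solution.

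Along a monochromatic directed walk, the labels are monotone until $z$ is reached. The arcs of the walk therefore split into at most three runs, according to the label of the tail.

A fixed arc that is not on a route changes the label or enters $z$, so it ends its run. Once the walk uses a route arc, it is forced to follow that route, whose last arc also changes the label or enters $z$. Thus each run consists of unfixed arcs followed by at most $m$ fixed arcs. The unfixed arcs form a monochromatic directed walk in the next state, so there are at most $L$ of them. ∎

### 3.3 Proof of Theorem 3

We may assume that the two given forests are spanning and edge-disjoint. Root both, and call the $d$-shallow one $B_0$. Extend each to a tree by joining its roots to a new vertex $z$. Call these trees $T$ and $B\supseteq B_0$, and precolour the $T$-edges at $z$ red. This is the initial state.

Below, *depth* always means depth in $B_0$, which is at most $d$. Fix an ordering of the vertices by nondecreasing depth. The *target* of a bush is its first vertex in this ordering. In every round, **choose as pivot the vertex of $P$ nearest to the target in the bush**. Put $n_t=(d+1)^t$.

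**(i)** *After $t$ rounds, the vertices of each bush are covered by at most $n_t$ disjoint pieces, each a subtree of both the bush and $B_0$. Hence every path in a bush has at most $n_{t+1}$ vertices.*

The first assertion is clear for $t=0$. A path in a bush meets each piece in a subpath with at most $d+1$ vertices, so the second assertion follows from the first. For the same reason, deleting $E(P)$ splits each piece into at most $d+1$ smaller pieces. These, like the new bushes inside $U$, are subtrees of $B[U]-E(P)+Y$. So each smaller piece meets each new bush in a subtree or not at all. This proves (i) by induction.

**(ii)** *A vertex that is a target after $t$ rounds has been merged into $z$ after $\Phi(t):=t+n_{t+1}$ rounds.*

If the target $u$ is not the pivot $v$, then $u$ is also the target of its new bush. The $v$–$u$ path in the old bush is a final segment of the $r$–$u$ path and uses no edge of $P$. It therefore survives in $B'$, and its second vertex becomes the new root. So the distance from the root to $u$ decreases in every round until $u$ is the pivot. Now (ii) follows from (i).

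**(iii)** *After a number of rounds depending only on $d$, only $z$ remains.*

Suppose that after $t$ rounds no vertex of depth less than $j$ remains. A subtree of $B_0$ has a unique vertex of least depth. So by (i), each bush has at most $n_t$ vertices of depth $j$.

At any time $s\ge t$, a bush containing such vertices has one of them as its target, and by (ii) this target is gone at time $\Phi(s)$. Distinct bushes never merge. Hence no vertex of depth $j$ remains after $\Phi^{n_t}(t)$ rounds, where the exponent denotes iteration. Applying this for $j=0,1,\dots,d$ proves (iii).

The final state has a $0$-solution. By (i), (iii) and Lemma 5, the initial state has an $L$-solution with $L$ depending only on $d$. Delete $z$ and apply the Observation, with $f(d)=2L$. ∎

### 3.4 Consequences

Let $\Upsilon_f(G)$ be the maximum of $|E(H)|/(|V(H)|-1)$ over the subgraphs $H$ of $G$ with at least two vertices. The following statements are Conjectures 1.2, 4.5 and 4.1 of [1].

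**Corollary 6.**

(a) $\Upsilon_{bd}(\mathcal A_k)=k+1$ for every $k\ge1$.

(b) For every integer $k\ge1$ and every $\varepsilon>0$, there is a $D$ such that $\Upsilon_f(G)\le k-\varepsilon$ implies $\Upsilon_D(G)\le k$.

(c) The class of planar graphs of girth at least 5 has bounded diameter arboricity 2.

*Proof.* A $d$-shallow forest together with $\ell$ further forests can be repartitioned into $\ell+1$ forests that are $D$-shallow, with $D$ depending only on $d$ and $\ell$. To see this, apply Theorem 3 to the shallow forest and one other forest. Set one of the two resulting forests aside, and continue with the other.

For (a), start with the empty forest and take $\ell=k$. The lower bound was proved in Corollary 2.

For (b), if $k=1$ then $G$ has no edges, so let $\ell=k-1\ge1$. Mies and Moore [5] proved the following for all positive integers $\ell$ and $q$: if $\Upsilon_f(G)\le \ell+\frac{q}{q+\ell+1}$, then $G$ can be partitioned into $\ell+1$ forests, in one of which every component has size bounded in terms of $\ell$ and $q$. Choose $q$ with $\frac{q}{q+\ell+1}\ge1-\varepsilon$, and apply the first paragraph.

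For (c), Euler's formula gives $\Upsilon_f(G)\le5/3$, so (b) applies with $k=2$. Long paths show that one forest is not enough. ∎
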